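\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[CST without Linear Reductivity]{The Chevalley-Shephard-Todd Theorem for Finite Group Schemes without Linear Reductivity}
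\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chevalley-Shephard-Todd, pseudo-reflection, finite group scheme, direct summand}

\begin{abstract}
Let $G$ be a finite group scheme generated by pseudo-reflections over a field of characteristic different from $2$. We prove that its ring of invariants is polynomial if and only if it is a direct summand of the ambient polynomial ring. Thus linear reductivity, in Satriano's generalization of the Chevalley-Shephard-Todd theorem, can be replaced by a condition which is also necessary. In characteristic $2$ we prove the same when $G$ is trigonalizable or has linearly reductive identity component. We also give a corrected converse for linearly reductive group schemes, valid over any field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite group scheme over a field $k$, acting faithfully on a finite-dimensional vector space $V$, and let $k[V]$ be the ring of polynomial functions on $V$. When $G$ is an abstract group whose order is invertible in $k$, the Chevalley-Shephard-Todd theorem \cite[Ch.~V, \S5]{Bou} says that $k[V]^G$ is polynomial exactly when $G$ is generated by pseudo-reflections. Satriano \cite{Sat} took up the case of linearly reductive group schemes. Our purpose is to dispense with linear reductivity.

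\begin{definition}
A subgroup scheme $N\subset G$ is a \emph{pseudo-reflection} if $V^N$ has codimension one in $V$, or $(V^*)^N$ has codimension one in $V^*$. The group scheme $G$ is \emph{generated} (resp.\ \emph{normally generated}) \emph{by pseudo-reflections} if no proper subgroup scheme (resp.\ proper normal subgroup scheme) contains all of them.
\end{definition}

For linearly reductive $N$ the two codimension conditions are equivalent, so this extends \cite[Def.~1.2]{Sat}. The result we start from is

\begin{theorem}[{\cite[Thm.~1.6]{Sat}}]
\label{thm:sat}
If $G$ is linearly reductive and generated by pseudo-reflections, then $k[V]^G$ is polynomial.
\end{theorem}

Say that a subring $R\subset k[V]$ \emph{splits} if there is an $R$-linear retraction $k[V]\to R$. The invariants of a linearly reductive group scheme always split. Polynomial invariant rings split as well, because $k[V]$ is free over them. Splitting is therefore the weakest hypothesis that could replace linear reductivity in Theorem \ref{thm:sat}. Our main result is that it suffices.

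\begin{theorem}
\label{thm:main}
Let $G$ be a finite group scheme over a field $k$, acting faithfully on $V$, such that $G_{\bar k}$ is generated by pseudo-reflections. If $k$ has characteristic $2$, assume that $G_{\bar k}$ is trigonalizable or that the identity component $G^0$ is linearly reductive. Then $k[V]^G$ is polynomial if and only if it splits.
\end{theorem}

Here trigonalizable means that all simple representations have dimension one. If $G$ is generated by pseudo-reflections then so is $G_{\bar k}$, so Theorem \ref{thm:main} contains Theorem \ref{thm:sat} in every characteristic. We do not know whether the extra hypothesis in characteristic $2$ can be removed. The trigonalizable case uses it in Proposition \ref{prop:structure} and Lemma \ref{l:local}.

For abstract groups, the statement of Theorem \ref{thm:main} was conjectured by Broer \cite{Br1}, who proved it for abelian groups \cite{Br2} and for irreducible representations \cite{Br3}. Chen \cite{Ch} recently proved it for $p$-groups, following partial results such as \cite{KM}, and announced a separate treatment of Broer's conjecture. We need the case of abstract groups on more general spaces than vector spaces, so we include a proof of it. Our concern, however, is with non-reduced $G$. For such $G$, Hashimoto and Kobayashi \cite{HK} treated the opposite extreme: if the action is free in codimension one, the invariants split only when $G$ is linearly reductive.

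The main new point is that, after one divides $V$ by a suitable group scheme of translations, the infinitesimal pseudo-reflections move points only along cosets of the fixed subscheme $V^G$. The invariant ring then belongs to a class of rings on which we can argue by induction.

Our second result concerns normal generation and the converse to Theorem \ref{thm:sat}. Some care is needed, because the subgroup scheme generated by pseudo-reflections need not be normal. As a consequence the converse, as literally stated in \cite[Thms.~1.3 and 1.6]{Sat}, fails for $\bmu_p\rtimes\mathbb{Z}/2$; see Example \ref{ex:dihedral}. Part (b) below repairs it.

\begin{theorem}
\label{thm:normal}
Let $k$ be any field and let $G$ be a finite group scheme acting faithfully on $V$.
\begin{enumerate}
\item[(a)] Suppose $G^0$ is linearly reductive and $G_{\bar k}$ is normally generated by pseudo-reflections. Then $k[V]^G$ is polynomial if and only if it splits.
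\item[(b)] Suppose $G$ is linearly reductive. Then $k[V]^G$ is polynomial if and only if $G_{\bar k}$ is normally generated by pseudo-reflections.
\end{enumerate}
\end{theorem}

Neither part extends to all finite group schemes. In every odd characteristic there is a group scheme which is normally generated by pseudo-reflections and whose invariants split but are not polynomial (Example \ref{ex:normal}). The ``only if'' direction of (b) fails already for $\bmu_p\times\balpha_p$ and $\bmu_p\times\mathbb{Z}/p$ (Example \ref{ex:converse}).

Section \ref{sec:weighted} introduces weighted spaces and treats abstract groups acting on them. Section \ref{sec:reduce} reduces Theorem \ref{thm:main} to a statement about what we call admissible rings, which is proved in Section \ref{sec:admissible}. Theorem \ref{thm:normal} and the examples occupy Section \ref{sec:normal}.

\medskip
\noindent\textbf{Notation.} Polynomiality and splitting are unaffected by extension of the ground field, and in characteristic zero both theorems follow from the classical one. From now on $k$ is algebraically closed of characteristic $p>0$. In particular $G=G^0\rtimes G(k)$. We write $S=k[V]$.

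Let $R$ be a graded subalgebra over which $S$ is finite. We use without comment that $R$ is polynomial if and only if $S$ is free over $R$. If $R$ splits, then it has a graded retraction, $R=S\cap\Frac R$ is normal, and $\mf aS\cap R=\mf a$ for every ideal $\mf a\subset R$. The \emph{inertia group} of a subvariety is its pointwise stabilizer.

\section{Actions on Weighted Spaces}
\label{sec:weighted}

\subsection{Forms and reflections}

A \emph{weighted space} is a group scheme $V=\Ga^n$ together with a grading of $S=k[x_1,\dots,x_n]$ in which each $\deg x_i$ is a power of $p$. Homomorphisms, subgroup schemes and actions of finite group schemes on $V$ are required to respect both the grading and the group law. A \emph{form} is a homogeneous additive polynomial.

The forms span a free graded module over the twisted polynomial ring $k[F]$, and subgroup schemes of $V$ correspond to its graded submodules \cite[IV, \S3, no.~6]{DG}. By elementary divisors, every subgroup scheme $Z\subset V$ is given in suitable coordinates by
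\[
x_1^{q_1}=\dots=x_r^{q_r}=0,
\]
where the $q_i$ are powers of $p$. Thus $V/Z$ is again a weighted space, a finite $Z$ is infinitesimal, and a smooth $Z$ is a direct factor. A \emph{hyperplane} is a smooth subgroup of codimension one.

\begin{lemma}
\label{l:hopf}
Let $R\subset k[V]$ be a graded subalgebra which is stable under all translations. Then $R$ is polynomial.
\end{lemma}

\begin{proof}
The comultiplication maps $R$ into $R\otimes k[V]$, and hence by cocommutativity into $R\otimes R$. So $R$ is a Hopf subalgebra, and $R=k[V/Z]$ for some $Z$.
\end{proof}

A finite group scheme $N$ acting on $V$ is called a \emph{reflection} if its fixed subscheme $V^N$ has codimension one. An automorphism is a reflection if it generates one. In this case $V^N=\ker\lambda$ for a form $\lambda=\lambda_N$, which is unique up to a scalar and may be a $p$-th power. A point $g\in N(A)$ acts as
\[
g=1+\varphi_g\circ\lambda,\qquad \varphi_g:\mathbb{G}_{a,A}\longrightarrow V_A.
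\]
The $i$-th coordinate of $\varphi_g(t)$ has the shape $c_i(g)\,t^{\deg x_i/\deg\lambda}$, and is zero if $\deg x_i<\deg\lambda$. The \emph{leading part} $c_N(g)\in V(A)$ is the point whose $i$-th coordinate is $c_i(g)$ if $\deg x_i=\deg\lambda$, and $0$ otherwise. The morphism $c_N$ is not zero, since otherwise $N$ would fix $\ker\lambda^p$. Note that
\begin{equation}
\label{eq:leading}
\varphi_g(t)=t\,c_N(g)\qquad\text{whenever } t^p=0.
\end{equation}

\subsection{Traces}

Let $R\subset S$ be a normal graded subalgebra over which $S$ is finite. Then $\Hom_R(S,R)$ is a graded reflexive $S$-module of rank one, so it is free. The ring $R$ splits if and only if a generator of this module takes the value $1$.

Suppose a finite group $\Gamma$ acts faithfully on a finitely generated normal domain $A$, and that the Dedekind different of $A$ over $A^\Gamma$ is the divisor of $\theta\in A$. By definition of the different, $\Hom_{A^\Gamma}(A,A^\Gamma)$ is generated by
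\[
f\longmapsto\Tr_\Gamma(f/\theta),\qquad \Tr_\Gamma=\sum_{\gamma\in\Gamma}\gamma.
\]
The order of the different along a prime divisor does not change when $\Gamma$ is replaced by the inertia group of that divisor. On a weighted space, only hyperplanes can have non-trivial inertia. Hence the different $\theta_\Gamma\in S$ is a product of forms, and $\Gamma$ acts on it by scalars.

The next lemma and its proof are adapted from \cite[Thm.~1]{Br3}.

\begin{lemma}
\label{l:stab}
Let $\Gamma$ be a finite group of automorphisms of $V$ such that $S^\Gamma$ splits. Let $v\in V(k)$, and let $\Delta_v$ be the subgroup generated by the reflections in the stabilizer $\Gamma_v$. Then $S^{\Delta_v}$ splits and $[\Gamma_v:\Delta_v]$ is prime to $p$.
\end{lemma}

\begin{proof}
Write $\theta_\Gamma=\theta\theta'$, where $\theta$ collects the forms vanishing at $v$. Then $\theta$ is the different of both $\Gamma_v$ and $\Delta_v$. We have $1=\Tr_\Gamma(f/\theta_\Gamma)$ for some $f\in S$. Summing first over coset representatives, we get $1=\Tr_{\Gamma_v}(f_1/\theta_\Gamma)$ with $f_1\in S$. Multiplying by $b=\prod_{\gamma\in\Gamma_v}\gamma\theta'$ shows that $b$ lies in the image of $\tau=\Tr_{\Gamma_v}(\,\cdot\,/\theta)$ on $S$.

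Now $b(v)\ne0$, and $\tau$ commutes with translation by $v$. So the image of $\tau$ contains an element with non-zero constant term. As $\tau$ is homogeneous, $\tau(f_2)=1$ for some $f_2$ homogeneous of degree $\deg\theta$. Then $c=\Tr_{\Delta_v}(f_2/\theta)$ is a constant with $[\Gamma_v:\Delta_v]\,c=1$. This gives both assertions.
\end{proof}

\subsection{Abstract groups}

The ideal $J$ in the following proof is a variant of the ideal of generalized invariants, which Kac and Peterson \cite{KP} showed to be a complete intersection. The second assertion is due to Landweber and Stong \cite{LS} in the linear case.

\begin{proposition}
\label{prop:constant}
Let $\Gamma$ be a finite group of automorphisms of a weighted space $V$ which is generated by reflections. If $R=S^\Gamma$ splits, then it is polynomial. If $\Gamma$ fixes a hyperplane pointwise, then $R$ is polynomial without any further assumption.
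\end{proposition}

\begin{proof}
Let $W=(V^\Gamma)_{\mathrm{red}}$, let $m$ be its codimension, and let $\mf P\subset S$ be its ideal. The case $m=0$ is trivial. If $m=1$, then the normal variety $\Spec R$ is regular at some point of the image of $W$. Translations by $W(k)$ act transitively on this image, so $\Spec R$ is regular at the origin and $R$ is polynomial.

Assume that $m\ge2$ and that $R$ splits, and argue by induction on $|\Gamma|$. For $v\in V(k)\setminus W(k)$ put $R_v=S^{\Delta_v}$. By Lemma \ref{l:stab} and induction, $S$ is free over $R_v$. Since $m\geq2$, every reflection lies in some such $\Delta_v$, so these groups generate $\Gamma$.

Let $J$ be the largest ideal contained in $\mf P$ which is extended from every $R_v$. It is homogeneous and invariant under translation by $W(k)$. It contains $\mf pS$, where $\mf p=\mf P\cap R$, so its radical is $\mf P$.

We claim that $J$ is a complete intersection. Writing $J_v=J\cap R_v$, flatness gives $J/J^2=S\otimes_{R_v}J_v/J_v^2$. Thus the Fitting ideals of the $S$-module $J/J^2$ are extended from every $R_v$. They are also homogeneous and invariant under $W(k)$. Each of them is therefore either $S$, or contained in $\mf P$ and hence in $J$. It follows that $J/J^2$ is locally free over $S/J$. By Vasconcelos' theorem \cite{Va}, an ideal of finite projective dimension in a local ring is generated by a regular sequence if its conormal module is free. So $J$ is generated by a homogeneous regular sequence $h_1,\dots,h_m$, which we order by increasing degree.

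Next we show that the $h_i$ can be taken in $R$. Suppose $h_1,\dots,h_r\in R$ with $r<m$, and put $\mf a=(h_1,\dots,h_r)S$ and $h=h_{r+1}$. For $v\notin W$, choose a homogeneous basis $b_0=1,b_1,\dots$ of $S$ over $R_v$ and write $h=\sum a_ib_i$ with $a_i\in J_v$ homogeneous. For $i>0$ we have $\deg a_i<\deg h$, so $a_i\in\mf a$. Thus $h\equiv a_0\pmod{\mf a}$. The class of $h$ in $S/\mf a$ is therefore fixed by every $\Delta_v$, and so by $\Gamma$. Averaging $a_0$ over $\Gamma_v/\Delta_v$, we find $a\in S^{\Gamma_v}$ with $h\equiv a\pmod{\mf a}$.

Let $\hat R$ be the completion of $R$ at the image of $v$. Then
\[
\hat S:=S\otimes_R\hat R=\prod_{w\in\Gamma v}\hat S_w,\qquad \hat R\simeq\hat S_v^{\Gamma_v}.
\]
Let $\hat a\in\hat R$ correspond to $a$. The element $h-\hat a$ lies in $\mf a\hat S$: this holds in the factor $\hat S_v$, and then in the other factors by $\Gamma$-invariance. Applying a graded retraction $\rho:S\to R$ gives $\rho(h)-\hat a\in\mf a\hat S$. Hence the class of $h-\rho(h)$ in $S/\mf a$ is supported on $W$. All associated primes of $\mf a$ have height $r<m$, so this class is zero, and we may replace $h$ by $\rho(h)$.

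With all $h_i$ in $R$, splitting gives $\mf p=J\cap R=(h_1,\dots,h_m)R$. The subalgebra $R/\mf p\subset k[W]$ is stable under translations, so it is polynomial by Lemma \ref{l:hopf}. Thus $R$ is generated by $m+\dim W=\dim V$ elements.
\end{proof}

\section{Reducing Theorem \ref{thm:main} to Admissible Rings}
\label{sec:reduce}

\begin{definition}
A quadruple $(V,Z,\Gamma,R)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $V$ is a weighted space and $\Gamma$ is a finite group of automorphisms of $V$ generated by reflections,
\item[(b)] $Z\subset V$ is a subgroup scheme on which $\Gamma$ acts trivially,
\item[(c)] $R\subset k[V]$ is a graded subalgebra which is stable under the translation action of $Z$, and
\[
k[V/Z']^\Gamma\subset R\subset k[V]^\Gamma
\]
for some infinitesimal subgroup scheme $Z'\subset Z$.
\end{enumerate}
\end{definition}

In Section \ref{sec:admissible} we prove

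\begin{theorem}
\label{thm:admissible}
Let $(V,Z,\Gamma,R)$ be admissible, with $p\neq2$ or $\Gamma$ trigonalizable. If $R$ splits, then it is polynomial.
\end{theorem}

The following proposition is what makes the invariant rings of Theorem \ref{thm:main} admissible.

\begin{proposition}
\label{prop:structure}
Let a finite group scheme $G$ act faithfully on a weighted space $V$, with $p\ne2$ or $G$ trigonalizable. Assume that no non-zero subgroup scheme of $V$ acts trivially on $R=S^G$ by translation. Let $N,N'\subset G$ be reflections, where $N$ is infinitesimal and $N'$ is infinitesimal or constant. Then $N$ fixes the form $\lambda_{N'}$.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_N$ and $\lambda'=\lambda_{N'}$. Let $w\in V(k)$ be a non-zero point whose non-zero coordinates all have the same degree. The hypothesis, applied to $\balpha_p\cdot w$, shows that
\begin{equation}
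\label{eq:nofield}
\text{the constant vector field $\partial_w$ does not annihilate $R$.}
\end{equation}

\emph{Step 1: $N$ fixes $\lambda$.} The group scheme $N$ acts on $\lambda$ by a character with unipotent kernel. If this character is non-trivial, then $N$ contains $\bmu_p$, since an extension of a diagonalizable group by a unipotent one splits over $k$ \cite[IV, \S2, 3.5]{DG}. Choose coordinates which are eigenvectors for $\bmu_p$. Exactly one of them, say $x_1$, is not invariant. Then $\partial/\partial x_1$ annihilates $R$, contradicting \eqref{eq:nofield}.

It follows that $(g-1)^2=0$ for all points $g$ of $N$, and that $g\mapsto\varphi_g$ and $c_N$ are homomorphisms.

\emph{Step 2: if $N$ does not fix $\lambda'$, then $c_{N'}$ vanishes on the stabilizer $N'_\lambda$ of $\lambda$ in $N'$.} We have $\lambda'\circ g=\lambda'+\alpha(g)\lambda^r$ for some $r$ and some non-trivial homomorphism $\alpha:N\to\Ga$. The group scheme $N_1=\alpha^{-1}(\balpha_p)$ is faithfully flat over $\balpha_p$. Let $g$ and $h$ be the tautological points of $N_1$ and $N'_\lambda$ over $k[N_1]\otimes k[N'_\lambda]$, and put $a=g-1$ and $b=h-1$. Then $a^2=ab=0$, so
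\[
g^{-1}hgh^{-1}=1+ba.
\]
By \eqref{eq:leading}, this element sends $v$ to $v+\alpha(g)\lambda(v)^r\,c_{N'}(h)$. It fixes every $f\in R$. Since $1,\alpha,\dots,\alpha^{p-1}$ are linearly independent in $k[N_1]$, we may take the coefficient of $\alpha$, which gives $\partial_{c_{N'}(h)}f=0$. Applying linear functionals on $k[N'_\lambda]$ and using \eqref{eq:nofield}, we conclude that $c_{N'}(h)=0$.

\emph{Step 3.} Suppose now that $N$ does not fix $\lambda'$. As $c_{N'}\ne0$, Step 2 shows that $N'$ does not fix $\lambda$. A reflection fixes all forms of smaller degree than its own, so $\deg\lambda=\deg\lambda'$.

If $N'$ is constant, choose $h\in N'(k)$ with $\lambda\circ h=\lambda+c\lambda'$ and $c\ne0$. This is the form of the infinitesimal reflection $h^{-1}Nh$, and $N$ does not fix it. Replacing $N'$ by $h^{-1}Nh$, we may assume that $N'$ is infinitesimal. We then have non-trivial homomorphisms $\alpha:N\to\Ga$ and $\beta:N'\to\Ga$ with
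\[
\lambda'\circ g=\lambda'+\alpha(g)\lambda,\qquad \lambda\circ h=\lambda+\beta(h)\lambda'.
\]
So $N$ and $N'$ have no common eigenvector in the plane spanned by $\lambda$ and $\lambda'$. This is impossible if $G$ is trigonalizable, and we may assume $p\ne2$.

By Step 2, $c_N$ vanishes on $\ker\alpha$ and $c_{N'}$ vanishes on $\ker\beta$. Hence there are $w,w'\in V(k)$, with non-zero coordinates only in degree $\deg\lambda$, such that $c_N=\alpha w$ on $\alpha^{-1}(\balpha_p)$ and $c_{N'}=\beta w'$ on $\beta^{-1}(\balpha_p)$. They satisfy
\[
\lambda(w)=\lambda'(w')=0,\qquad \lambda'(w)=\lambda(w')=1.
\]
By faithful flatness we can find a $k$-algebra $A$ and points $g,g'\in N(A)$ and $h\in N'(A)$ such that $\epsilon=\alpha(g)$, $\epsilon'=\alpha(g')$ and $\delta=\beta(h)$ have square zero and non-zero product. Put $a=g-1$, $a'=g'-1$ and $b=h-1$, and write $\lambda\otimes w$ for the map $v\mapsto\lambda(v)w$.

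If endomorphisms $x,y$ satisfy $x^2=y^2=xyx=yxy=0$, then the commutator of $1+x$ and $1+y$ is $1+xy-yx$. By \eqref{eq:leading},
\[
ab=\epsilon\delta\,\lambda'\otimes w,\qquad ba=\epsilon\delta\,\lambda\otimes w'.
\]
The rule applies to $a$ and $b$, so $1+\eta\in G(A)$, where $\eta=\epsilon\delta(\lambda'\otimes w-\lambda\otimes w')$. Similarly
\[
\eta a'=\epsilon\epsilon'\delta\,\lambda\otimes w=-a'\eta,
\]
and the rule applies to $\eta$ and $a'$. Thus $1+2\epsilon\epsilon'\delta\,\lambda\otimes w\in G(A)$. Since $p\ne2$, this forces $\partial_wR=0$, contradicting \eqref{eq:nofield}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case where $G^0$ is linearly reductive follows from Theorem \ref{thm:normal}(a), which is proved independently in Section \ref{sec:normal}. So assume that $p\ne2$ or that $G$ is trigonalizable, and that $R=S^G$ splits.

Every pseudo-reflection has the form $N^0\rtimes N(k)$, so $\Gamma=G(k)$ is generated by reflections. The subgroup scheme $G'\subset G^0$ generated by the infinitesimal pseudo-reflections is normalized by $\Gamma$, and $G'\rtimes\Gamma$ contains all pseudo-reflections. Hence $G'=G^0$.

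Let $T\subset V$ be the subgroup scheme of translations which act trivially on $R$. It is finite, homogeneous and $G$-stable, and $R=k[V/T]^G$ splits in $k[V/T]$. Let $N$ be an infinitesimal pseudo-reflection. If $V^N$ is a hyperplane, then $N$ acts on $V/T$ either trivially or as a reflection. Otherwise $N$ fixes all coordinates but one, say $x_1$. Then $k(V)$ is purely inseparable over $\Frac S^N\supset k(x_2,\dots,x_n)$, so $S^N=k[x_1^q,x_2,\dots,x_n]$ for some power $q$ of $p$. This is the invariant ring of a subgroup scheme of $T$, so $N$ acts trivially on $V/T$.

Replace $V$ by the weighted space $V/T$, and $G$ by its quotient acting faithfully. Now $G^0$ is generated by infinitesimal reflections, $\Gamma$ is generated by reflections, and Proposition \ref{prop:structure} applies. Let $Z=V^G$. It is the common kernel of the forms of the infinitesimal and the constant reflections, so these forms generate $k[V/Z]$. By the proposition, $G^0$ acts trivially on $V/Z$.

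Thus $g-1$ takes values in $Z$ for every point $g$ of $G^0$. As $G^0$ is infinitesimal, it takes values in a fixed Frobenius kernel $Z'$ of $Z$. So $G^0$ acts trivially on $V/Z'$, and $k[V/Z']^\Gamma\subset R\subset S^\Gamma$. Translations by $Z$ commute with $G$ and therefore preserve $R$. Hence $(V,Z,\Gamma,R)$ is admissible, and $R$ is polynomial by Theorem \ref{thm:admissible}.
\end{proof}

\section{Admissible Rings}
\label{sec:admissible}

We prove Theorem \ref{thm:admissible} by induction on $\dim V/Z$. If this dimension is zero, then $Z=V$ and Lemma \ref{l:hopf} applies. For the rest of this section we fix an admissible quadruple in which $R$ splits, and we assume the theorem for smaller values of $\dim V/Z$. All groups to which we apply the theorem are subquotients of $\Gamma$, so the hypothesis in characteristic $2$ is inherited.

\subsection{Making $Z$ smooth}

Let $W$ be a second copy of $V$, with trivial $\Gamma$-action. Embed $Z$ in $V\times W$ by $z\mapsto(z,-z)$, and put
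\[
\tilde V=(V\times W)/Z,\qquad \tilde R=(R\otimes k[W])^Z.
\]
Then $W$ is a subgroup of $\tilde V$ with $\tilde V/W=V/Z$. The ring $\tilde R$ is stable under $W$ and contains $(k[V/Z']^\Gamma\otimes k[W])^Z=k[\tilde V/Z']^\Gamma$. So $(\tilde V,W,\Gamma,\tilde R)$ is admissible.

By descent along the $Z$-torsor $W\to W/Z$, the inclusion $R\otimes k[W]\subset S\otimes k[W]$ is obtained from $\tilde R\subset k[\tilde V]$ by the faithfully flat base change $k[W/Z]\to k[W]$. Hence $\tilde R$ splits, and $S$ is flat over $R$ if $k[\tilde V]$ is flat over $\tilde R$.

We may therefore assume that $Z=W$ is smooth. Put $U=V/W$. The forms of lowest degree on $U$ make up a representation of $\Gamma$, and any basis of it extends to a system of coordinates on $V$.

\subsection{The case of an invariant form}

The proof of the next proposition restricts to an invariant hyperplane and uses a trace to identify the restricted ring. Chen \cite{Ch} uses these two steps for $p$-groups. Here we must also follow the group of translations, which may degenerate to a non-reduced group scheme.

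\begin{proposition}
\label{prop:trivial}
If $\Gamma$ fixes a non-zero form $x$ of lowest degree on $U$, then $R$ is polynomial.
\end{proposition}

\begin{proof}
Note that $x\in R$. Let $H=\ker x$, and view $V=H\times\Aone$ as a group scheme over $\Aone=\Spec k[x]$. The inertia group $I$ of $H$ is normal in $\Gamma$, and acts on $V$ by translations by sections $\Aone\to H$. Let $\mc T\subset H\times\Aone$ be the closure of the resulting finite subgroup of the generic fiber. It is a finite flat subgroup scheme over $\Aone$.

The quotient $\mc V=(H\times\Aone)/\mc T$ is a smooth group scheme over $\Aone$. Its fiber at $0$ is the weighted space $V'=H/\mc T_0$. We have $k[\mc V]=S^I$, since both rings are normal, they have the same fraction field, and $S$ is finite over both.

Let $\mc W'\subset\mc W\subset\mc V$ be the closures of the images of $Z'\subset W$ in the generic fiber. They are flat subgroup schemes, and $\mc W'$ is finite. Their fibers $\mc W'_0\subset\mc W_0$ are homogeneous subgroup schemes of $V'$, with $\mc W_0'$ infinitesimal and $\dim\mc W_0=\dim W$.

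The group $\Gamma'=\Gamma/I$ acts on $\mc V$. It commutes with translation by $\mc W$, because it does so on the generic fiber. Its action on $V'$ is induced by the action on $H$. Since $H\to V'$ is bijective, $\Gamma'$ acts faithfully on $V'$ and is generated by reflections. It acts trivially on $\mc W_0$.

Put $R'=R/xR$. As $R$ splits in $S^I$, the ring $R'$ is a split subring of $S^I/xS^I=k[V']$, and it is contained in $k[V']^{\Gamma'}$. We claim that $(V',\mc W_0,\Gamma',R')$ is admissible.

First, the map
\[
R\longrightarrow (S^I/R)\otimes_{k[x]}k[\mc W]
\]
induced by the translation coaction vanishes over $k(x)$, because $R$ is stable under $W$. Its target is torsion-free over $k[x]$, so the map is zero. Thus $R$ is stable under $\mc W$, and $R'$ is stable under $\mc W_0$.

Second, let $B=k[\mc V/\mc W']\subset k[V/Z']^I$, so that $B'=B/xB$ equals $k[V'/\mc W'_0]$. Then $\Tr_{\Gamma'}(B)\subset k[V/Z']^\Gamma\subset R$. So $R'$ contains $\Tr_{\Gamma'}(B')$, which is a non-zero ideal of $(B')^{\Gamma'}$ since $\Gamma'$ acts faithfully on $B'$. It follows that
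\[
(B')^{\Gamma'}\subset k[V']\cap\Frac R'=R'.
\]
This proves the claim. Since $\dim V'/\mc W_0=\dim U-1$, the ring $R'$ is polynomial by induction, and hence so is $R$.
\end{proof}

\subsection{Splitting off an irreducible quotient}

In general, choose a simple $\Gamma$-submodule $M$ of the forms of lowest degree on $U$. Put
\[
P=\Sym M\subset S,\qquad V_1=\Spec P,\qquad V_0=\ker(V\to V_1),
\]
and let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $M$. Note that $V_1$ is an ordinary vector space and $W\subset V_0$.

If $s\notin\Gamma_0$ is a reflection, then $\lambda_s\in M$. Indeed, $\lambda_s$ is a form on $U$, and some power of it spans $(s-1)M$. This must be the first power, by minimality of the degree.

\begin{lemma}
\label{l:complement}
There is a decomposition $\Gamma=\Gamma_0\rtimes\Gamma_1$ in which $\Gamma_1$ acts trivially on $V_0$, and such that the $\Gamma_1$-component of every reflection $s\notin\Gamma_0$ is a reflection with the same form as $s$. Both $\Gamma_0$ and $\Gamma_1$ are generated by reflections.
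\end{lemma}

\begin{proof}
Let $\Gamma^\sharp$ be the inertia group of $V_0$. It contains all reflections outside $\Gamma_0$, so it maps onto $\bar\Gamma=\Gamma/\Gamma_0$. Choose a decomposition $V=V_0\times V_1$. An element $\gamma\in\Gamma^\sharp$ acts by
\[
(v_0,v_1)\longmapsto(v_0+c_\gamma(v_1),\bar\gamma v_1),\qquad c_\gamma\in L:=\Hom(V_1,V_0),
\]
and $c_{\gamma\delta}=c_\gamma\circ\bar\delta+c_\delta$.

As an $\mathbb{F}_p[\bar\Gamma]$-module, $L$ is a direct sum of Frobenius twists of $M$, each of which is isomorphic to $M$. The radical of $\mathbb{F}_p[\bar\Gamma]$ generates a nilpotent ideal of $k[\bar\Gamma]$, so it kills $M$. Thus $L$ is a semisimple $\mathbb{F}_p[\bar\Gamma]$-module. Choose an equivariant projection $\pi$ of $L$ onto its submodule $\Gamma^\sharp\cap\Gamma_0$. Then
\[
\Gamma_1=\{\gamma\in\Gamma^\sharp\mid\pi(c_\gamma)=0\}
\]
is a subgroup mapping isomorphically onto $\bar\Gamma$.

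Let $s\notin\Gamma_0$ be a reflection. Then $c_s$ vanishes on $\ker(\bar s-1)$, so $c_s=c\circ(\bar s-1)$ for some $c\in L$. Hence $\pi(c_s)=\pi(c)\circ(\bar s-1)$ vanishes there as well. So both components of $s$ fix $\ker\lambda_s$ pointwise. It follows that $\Gamma_1$ is generated by reflections. If $\Gamma_0'$ is the normal subgroup generated by the reflections in $\Gamma_0$, it also follows that $\Gamma_0'\Gamma_1$ contains every reflection. Therefore $\Gamma_0'=\Gamma_0$.
\end{proof}

The projection $V\to V_1$ need not have a $\Gamma_1$-equivariant section, but it has an equivariant section for the inertia group of each hyperplane. To prove this we use two facts about finite groups.

By the Baer-Suzuki theorem \cite[Thm.~3.8.2]{Go}, an element which generates a $p$-group with each of its conjugates lies in a normal $p$-subgroup. By a theorem of Dickson \cite[Thm.~2.8.4]{Go}, for odd $p$, a finite subgroup of $\mathrm{SL}_2(k)$ generated by two non-commuting transvections contains $-1$.

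\begin{lemma}
\label{l:local}
Let $0\neq\lambda\in M$, and let $I\subset\Gamma_1$ be the inertia group of $H=\ker\lambda$. Then the homomorphism $V\to V_1$ has an $I$-equivariant section.
\end{lemma}

\begin{proof}
The obstruction lies in $H^1(I,L)$, so we may replace $I$ by its Sylow $p$-subgroup, which is the stabilizer of $\lambda$ in $I$. If $\dim M=1$, this subgroup is trivial. So we may assume that $p$ is odd.

For $g\in I$ write $g=1+\varphi_g\circ\lambda$ with $\varphi_g:\Ga\to H$, and let $w_g\in V_1$ be the image of $\varphi_g(1)$. The maps $g\mapsto\varphi_g$ and $g\mapsto w_g$ are injective homomorphisms, since $\Gamma_1$ acts faithfully on $V_1$. For $1\ne t\in I$, let $I_t$ be the group of $g\in I$ such that $\varphi_g(y)=\varphi_t(cy)$ identically in $y$, for some $c\in k$. We claim that there is $\lambda'\in M$ with $\lambda'(w_t)\ne0$ and
\begin{equation}
\label{eq:decomp}
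I=I_t\times\{g\in I\mid\lambda'(w_g)=0\}.
\end{equation}

Since $M$ is simple and faithful, $\Gamma_1$ has no non-trivial normal $p$-subgroup. So $t$ has a conjugate $t'$ such that $\langle t,t'\rangle$ is not a $p$-group. On $V_1$, write $t'=1+\lambda'\otimes w'$. Then $\lambda'(w_t)\ne0$ and $\lambda(w')\ne0$, for otherwise $t-1$ and $t'-1$ would generate a nilpotent algebra.

The group $\langle t,t'\rangle$ acts trivially on $V^+=\ker\lambda\cap\ker\lambda'$. It acts on the plane $V/V^+$ with kernel a $p$-group, and $t$ and $t'$ act there as non-commuting transvections. By Dickson's theorem it contains an involution $z$ acting as $-1$ on $V/V^+$. Thus $V=V^+\times V^-$, with $z=-1$ on $V^-$. Moreover $H=V^+\times\Lambda$, where $\Lambda=H\cap V^-$ is mapped isomorphically to $\Ga$ by $\lambda'$.

The involution $z$ normalizes $I$, and $\varphi_{zgz}=-z\circ\varphi_g$. Decomposing $I$ under $z$, we get $I=I^-\times I^+$, where $\varphi_g$ takes values in $\Lambda$ for $g\in I^-$ and in $V^+$ for $g\in I^+$. The group $I^+$ is the second factor in \eqref{eq:decomp}. The span of $w_t$ and $w'$ is stable under $\langle t,t'\rangle$ and maps isomorphically to $V/V^+$, so $zw_t=-w_t$. Therefore $w_{ztz}=w_t$, which means that $t\in I^-$. Hence $I^-=I_t$, proving the claim.

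Apply the claim to some $t_1\neq1$, obtaining $\lambda_1$. Then apply it to some $t_2\neq1$ with $\lambda_1(w_{t_2})=0$, obtaining $\lambda_2$, and continue inside the common kernel of the $\lambda_i$ already found. This gives $I=I_{t_1}\times\dots\times I_{t_r}$. The matrix $(\lambda_i(w_{t_j}))$ is triangular with non-zero diagonal, so the $w_{t_j}$ are linearly independent over $k$. We can therefore choose a section $\sigma:V_1\to V$ with $\sigma(yw_{t_j})=\varphi_{t_j}(y)$ for all $j$. Then $\sigma(yw_g)=\varphi_g(y)$ for all $g\in I$, which says that $\sigma$ is equivariant.
\end{proof}

\subsection{Completing the induction}

Let $R_0=S\cap(\Frac R)(M)$. This is a normal graded subalgebra of $S^{\Gamma_0}$ which contains $P$ and is stable under $\Gamma$ and $W$. Since $P^\Gamma\subset R$, the field $(\Frac R)(M)$ is Galois over $\Frac R$ with group $\Gamma_1$. Hence $R=R_0^{\Gamma_1}$. Galois theory also gives $k(V/Z')^{\Gamma_0}=k(V/Z')^\Gamma(M)$, so that $k[V/Z']^{\Gamma_0}\subset R_0$. Thus $(V,W,\Gamma_0,R_0)$ is admissible.

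Let $\tau_0$ be a generator of $\Hom_{R_0}(S,R_0)$. Let $\theta$ be the different of $\Gamma_1$ acting on $S$, which is a product of elements of $M$, and put $\tau_1=\Tr_{\Gamma_1}(\,\cdot\,/\theta)$.

\begin{lemma}
\label{l:traces}
We have $\tau_1\tau_0=\tau_0\tau_1$, and this map generates $\Hom_R(S,R)$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $I$ be as in Lemma \ref{l:local}. That lemma gives $S=P\otimes_{P^I}S^I$, and $P$ is free over $P^I$ by Proposition \ref{prop:constant}. The subring $P\otimes_{P^I}R_0^I$ of $R_0$ has the same rank $|I|$ over $R_0^I$ as $R_0$ does. Moreover
\[
S/(P\otimes_{P^I}R_0^I)=P\otimes_{P^I}(S^I/R_0^I)
\]
is torsion-free over the normal ring $R_0^I$. Therefore
\begin{equation}
\label{eq:basechange}
S=P\otimes_{P^I}S^I,\qquad R_0=P\otimes_{P^I}R_0^I.
\end{equation}
In particular, the differents of $I$ acting on $P$, on $S$ and on $R_0$ are given by the same power of $\lambda$.

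Next let $D$ be a prime divisor of $\Spec R_0$, and let $\tilde D\subset V$ be a prime divisor above it. The closed points of $\Spec R_0$ are the $\Gamma_0$-orbits in $V(k)$. So if $1\ne\gamma\in\Gamma_1$ fixes $D$ pointwise, then $\gamma_0\gamma$ fixes $\tilde D$ pointwise for some $\gamma_0\in\Gamma_0$. By Lemma \ref{l:complement}, $\gamma$ itself fixes $\tilde D$ pointwise. Hence $D$ and $\tilde D$ have the same inertia group in $\Gamma_1$.

It follows that $\theta$ is also the different of $\Gamma_1$ acting on $R_0$. So $\tau_1$ restricts to a generator of $\Hom_R(R_0,R)$, and $\tau_1\tau_0$ generates
\[
\Hom_R(S,R)=\Hom_{R_0}(S,\Hom_R(R_0,R)).
\]

Finally, $\gamma\tau_0\gamma^{-1}=\chi(\gamma)\tau_0$ for a character $\chi:\Gamma_1\to k^\times$. By \eqref{eq:basechange} and flat base change, $\Hom_{R_0}(S,R_0)$ is generated over $P$ by $I$-invariant elements. One of these must be $f\tau_0$ with $f\notin\lambda S$. Since $I$ acts trivially on $S/\lambda S$, we see that $\chi$ is trivial on $I$. The groups $I$ generate $\Gamma_1$, so $\tau_0$ commutes with $\Gamma_1$. As $\tau_0$ is $P$-linear and $\theta\in P$, it commutes with $\tau_1$.
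\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
Since $R$ splits, Lemma \ref{l:traces} gives a homogeneous $f\in S$ with
\[
\tau_1(\tau_0f)=\tau_0(\tau_1f)=1.
\]
So both $S^{\Gamma_1}$ and $R_0$ split. The first is polynomial by Proposition \ref{prop:constant}. The second is polynomial by Proposition \ref{prop:trivial} applied to $(V,W,\Gamma_0,R_0)$, since $\Gamma_0$ fixes $M$. It remains to show that $R_0$ is free over $R$. As in the classical theorem, we do this with operators that lower degree.

Let $E=\End_{S^{\Gamma_1}}(S)$. Each of its elements is uniquely of the form $\sum_{\gamma\in\Gamma_1}a_\gamma\gamma$ with $a_\gamma\in\Frac S$. Translations by $V_0$ commute with $\Gamma_1$, so they act on $E$ by conjugation. Let $E'$ be the invariants. Descent along $V\to V_1$ gives $E=S\otimes_PE'$. The coefficients $a_\gamma$ of an element of $E'$ lie in $\Frac P$. Therefore elements of $E'$ are $R$-linear and preserve $R_0=S\cap\Frac R_0$.

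Define $e\in E$ by $e(y)=\tau_1(\tau_0(f)\,y)$. Then $e(1)=1$ and $e(R_0)\subset R$. Let $b_0=1,b_1,\dots$ be a homogeneous basis of $S$ over $S^{\Gamma_1}$, with dual basis $b_i^*\in E$. We have
\[
\mathrm{id}-e=\sum_{i>0}(b_i-e(b_i))\,b_i^*,
\]
and $b_i^*$ has negative degree for $i>0$. Since $E=S\otimes_PE'$, we can rewrite the right side as $\sum s_j\delta_j$, with $s_j\in S$ and with $\delta_j\in E'$ homogeneous of negative degree. Applying a retraction $\rho:S\to R_0$ yields an identity
\[
\mathrm{id}=e+\sum\rho(s_j)\,\delta_j
\]
of $R$-linear endomorphisms of $R_0$.

Let this identity act on $\Tor_1^R(R_0,k)$. The map $e$ acts as zero, because it factors through $R$. The $\delta_j$ kill any homogeneous element of least degree. Hence $\Tor_1^R(R_0,k)=0$. So $R_0$ is free over $R$, and $R$ is polynomial.
\end{proof}

\section{Normal Generation and the Converse}
\label{sec:normal}

In this section $V$ is again an ordinary representation.

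\subsection{Group schemes with linearly reductive identity component}

Write $G=\Delta\rtimes\Gamma$ with $\Gamma=G(k)$. If $\Delta=G^0$ is linearly reductive, then it is diagonalizable by Nagata's theorem \cite[IV, \S3, 3.6]{DG}, and $\Gamma$ permutes its weight spaces in $V$.

\begin{proof}[Proof of Theorem \ref{thm:normal}(a)]
Assume that $S^G$ splits. The group scheme $G$ is normally generated by the pseudo-reflections in $\Delta$ and the reflections in $\Gamma$, and the latter generate $\Gamma$. A pseudo-reflection in $\Delta$ acts non-trivially on a single weight space, which is a line. A reflection in $\Gamma$ either acts non-trivially on a single weight space, or exchanges two one-dimensional weight spaces and acts trivially on the others. Consequently $(G,V)$ is a direct product indexed by the $\Gamma$-orbits of weights. The hypotheses pass to the factors, so we may assume that there is one orbit. We may also assume that $n=\dim V\ge2$.

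If the weight spaces have dimension at least two, then no reflection moves them. So there is just one weight, and $\Delta$ is central and contains no pseudo-reflection. Hence $G=\Gamma$, and Proposition \ref{prop:constant} applies.

Otherwise the weight spaces are lines, and the reflections which exchange two of them define a connected graph on these lines. After rescaling the coordinates along a spanning tree, $G=A\rtimes\mf S_n$ with $A$ diagonal. Define $d\mid m$ by
\[
\bmu_d=\{t\mid(t,1,\dots,1)\in A\},\qquad \bmu_m=\{t\mid(t,t^{-1},1,\dots,1)\in A\}.
\]
The $\mf S_n$-conjugates of these two subgroup schemes generate
\[
A'=\{t\in\bmu_m^n\mid(t_1\cdots t_n)^d=1\}.
\]
Transpositions act trivially on $A/A'$, so $A'\rtimes\mf S_n$ is normal in $G$. It contains all pseudo-reflections, so $A=A'$. Thus $S^G$ is generated by $(x_1\cdots x_n)^d$ and the first $n-1$ elementary symmetric functions of the $x_i^m$.
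\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}(b)]
The ``if'' direction follows from (a). Suppose that $R=S^G$ is polynomial, and let $N$ be the smallest normal subgroup scheme containing all pseudo-reflections.

Let $\Gamma'\subset\Gamma$ be generated by the reflections. The points of $V/(\Delta\rtimes\Gamma')$ are the $\Gamma'$-orbits, so $\Gamma/\Gamma'$ acts on this variety freely in codimension one. By purity of the branch locus \cite[X.3.1]{SGA1}, the map to $\Spec R$ is \'etale. As the origin is fixed, $\Gamma=\Gamma'$. So $G/N$ is a quotient of $\Delta$.

Suppose that $G/N$ has a non-trivial character $\chi$, and let $S_\chi$ be the module of semi-invariants of weight $\chi$. Let $D$ be either $V$ or a prime divisor in $V$, and let $v$ be a general point of $D$. The weight spaces in which $v$ has a non-zero component span a subspace containing $D$. The common kernel of their weights is therefore trivial or a pseudo-reflection, and $\chi$ is trivial on it. It follows that there is a monomial $g$ of $\Delta$-weight $\chi$ with $g(v)\ne0$.

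Multiplying $g$ by a high $p$-power of a suitable function, we may assume that it vanishes at the other points of $\Gamma v$. Then $\Tr_\Gamma(g)\in S_\chi$, and its value at $v$ is $|\Gamma_v|\,g(v)$. This is non-zero because $|\Gamma|$ is prime to $p$.

Thus $S_\chi\ne0$, and its elements do not all vanish on any divisor. But $S_\chi$ is a graded reflexive $R$-module of rank one. So it is generated by one homogeneous element, which has positive degree because $\chi\ne1$. This is a contradiction, and so $G=N$.
\end{proof}

\subsection{Examples}

\begin{example}
\label{ex:dihedral}
Let $p$ be odd. Let $G=\bmu_p\rtimes\mathbb{Z}/2$ act on $k^2$ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ and $(x,y)\mapsto(y,x)$. It is linearly reductive, and
\[
k[x,y]^G=k[xy,\,x^p+y^p]
\]
is polynomial. The subgroup schemes of $G$ are $1$, $\bmu_p$, $\mathbb{Z}/2$ and $G$. Only $\mathbb{Z}/2$ is a pseudo-reflection, and it is not normal, contrary to \cite[Cor.~2.5]{Sat}. So $G$ is normally generated, but not generated, by pseudo-reflections.
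\end{example}

\begin{example}
\label{ex:converse}
Let $N$ be $\balpha_p$ or $\mathbb{Z}/p$, acting on $k^2$ by $(x,y)\mapsto(x,y+tx)$, and let $G=\bmu_p\times N$ with $\bmu_p$ acting by scalars. The only pseudo-reflection is the proper normal subgroup scheme $N$. Nevertheless the invariant rings are $k[x^p,y^p]$ and $k[x^p,y^p-x^{p-1}y]$ respectively.
\end{example}

\begin{example}
Splitting cannot be omitted from Theorem \ref{thm:main} even for infinitesimal $G$. Let $G=\balpha_{p^2}\times\balpha_{p^2}$ act on $k[x_1,x_2,y_1,y_2,z]$ by fixing the $x_i$ and by
\[
y_i\mapsto y_i+t_ix_i,\qquad z\mapsto z+t_1^px_1+t_2^px_2.
\]
Both factors are pseudo-reflections, and the action is generically free. The invariants $x_1$, $x_2$, $y_1^{p^2}$, $y_2^{p^2}$, $z^p$ and
\[
x_2^{p-1}y_1^p+x_1^{p-1}y_2^p-(x_1x_2)^{p-1}z
\]
generate a hypersurface ring over which $S$ has rank $p^4=|G|$. It is singular exactly along $x_1=x_2=0$. So it is normal, equals $S^G$, and is not polynomial.
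\end{example}

\begin{example}
\label{ex:normal}
Generation cannot be weakened to normal generation in Theorem \ref{thm:main}. Let $p$ be odd, $m=(p+1)/2$ and $S=k[x,a,b,y]$. The substitutions fixing $x$ and sending
\[
a\mapsto a+s^px,\qquad b\mapsto b+t^px,\qquad y\mapsto y-sa-tb+cx,
\]
where $s^{p^2}=t^{p^2}=c^p=0$, form an infinitesimal group scheme $G^0$. It is normalized by the group $\bmu_m\times\bmu_m$ scaling $a$ and $b$, because $\zeta^p=\zeta^{-1}$ on $\bmu_m$. Let $G=G^0\rtimes(\bmu_m\times\bmu_m)$.

The two copies of $\bmu_m$ and the normal subgroup scheme $\{s=t=0\}$ are pseudo-reflections. Modulo the last, $G$ is $(\balpha_{p^2}\rtimes\bmu_m)^2$, which is normally generated by $\bmu_m\times\bmu_m$ because $m\ge2$. So $G$ is normally generated by pseudo-reflections.

Put $u=a^m+\sqrt{-1}\,b^m$, $v=a^m-\sqrt{-1}\,b^m$ and $z=y^p$. The ring $C=k[x,u^p,v^p,z^p]$ consists of invariants, and so does $R=C[Q]$, where
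\[
Q=xy^p+a^{p+1}+b^{p+1}=xz+uv.
\]
The ring $R$ is the hypersurface $Q^p=x^pz^p+u^pv^p$. Its singular locus is non-empty of codimension three, so $R$ is normal and is not polynomial.

After inverting $x$, the invariants of $\{s=t=0\}$ are $k[x^{\pm1},Q,a,b]$. Hence
\[
S^G[x^{-1}]=k[x^{\pm1},Q,a^{mp},b^{mp}]=R[x^{-1}],
\]
and $S^G=R$ by normality.

It remains to see that $R$ splits. As $S$ is free over $P=k[x,u,v,z]$, it is enough to split $R\subset P$. The $C$-basis $1,Q,\dots,Q^{p-1}$ of $R$ maps to the linearly independent elements $(uv)^i$ of $P/C_+P$. So $R$ is a direct summand of the free $C$-module $P$, and $\Hom_C(P,C)\to\Hom_C(R,C)$ is surjective. Since $\Hom_C(R,C)\simeq R$, this map is identified with the evaluation map $\Hom_R(P,R)\to R$. Thus $R$ splits.
\end{example}

\end{document}
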